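\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that Push-1 is PSPACE-complete,\\ and the checking of gadgets by a single conveyor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Push-1 asks whether an agent that pushes one block at a time can reach a goal square in a grid with no fixed blocks.
It was proved PSPACE-complete in 2025 by DeStefano and Liang and, independently, by the MIT Hardness Group.
Both proofs use breakable gadgets, give each gadget its own check, and rely on a general framework to force the checks.

We give a shorter proof, directly from planar Nondeterministic Constraint Logic, with no checking framework and no computer verification.
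One straight corridor runs through the whole level, and the agent must push many blocks along it in order to win.
Violating any constraint jams this corridor forever.
Besides corridors, the proof uses five constructions with at most six movable blocks each.
\end{abstract}

\section{Introduction}

Puzzles of the \emph{Push} family are played on a square grid by an agent that wants to reach a goal and may push blocks out of its way.
In Push-$k$ it can move up to $k$ blocks in a line at once, and in Push-$*$ any number.
The suffix F means that some blocks may be declared fixed.
Push-1 allows one block at a time and has no fixed blocks.

Push-1 was shown NP-hard in 2000~\cite{ddo}.
The obstacle to proving it PSPACE-hard is that the natural reusable gadgets can be broken, for instance by pushing a block into a corner.
Ani et al.~\cite{ani} overcame this for Push-1F with \emph{checkable gadgets}: their framework forces the agent to finish with a tour that tests each gadget in turn.
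Two proofs for Push-1 followed in August 2025.
DeStefano and Liang~\cite{dl} combine that framework with agent states.
They build a self-closing door~\cite{doors} through a sequence of about ten gadgets, which they verify by computer.
The MIT Hardness Group~\cite{mit} develop a stronger framework and use it to reduce from Nondeterministic Constraint Logic (NCL), with checkable AND, OR and crossover gadgets.
We know of no later proof.

In this work we prove the same theorem without a checking framework.

\begin{theorem}\label{thm:main}
Push-1 is PSPACE-complete.
\end{theorem}

We turn each NCL constraint into a set of corridors that the agent can never enter again once the constraint has failed.
A single straight corridor, the \emph{conveyor}, crosses all of these and holds one block after each crossing.
Emptying the conveyor requires a visit to every crossing.
The agent cannot fake this by bunching the blocks together, because it must also push in more blocks than this stretch of the conveyor can hold.
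So one test covers the whole level.
An OR vertex becomes a plain junction, an edge takes one block, and an AND vertex takes four.

Several ingredients are borrowed.
Treating illegal moves as permanent deadlocks goes back to Sokoban~\cite{culberson,hd}, and NCL was first applied to Push-1 in~\cite{mit}.
Building a dicrumbler from a closing gadget, a no-return gadget and a two-key opening gadget is the plan of~\cite{ani}.
We claim no novelty for these four gadgets, and we prove their properties to keep the paper self-contained.
Both earlier proofs eject blocks into individual gadgets to test them, and our ejector is essentially the $k$-block ejector of~\cite{dl}, used once with a large $k$.
Our contribution is the conveyor as a global test, together with the edge and vertex gadgets that it permits.

Section~\ref{s:gadget} fixes conventions and states the one hardness result that we cite.
Section~\ref{s:conveyor} describes the conveyor.
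Section~\ref{s:proof} presents the gadgets, assembles the level, and proves the reduction correct.

\section{Gadgets and constraint logic}\label{s:gadget}

\begin{definition}[Push-1]
A \emph{level} is a rectangular grid with blocks on some squares, a start square and a goal square.
In one move the agent steps to a horizontally or vertically adjacent square.
If that square holds a block, the next square in the same direction must be empty, and the block moves there.
A \emph{play} is a sequence of moves, and it is \emph{winning} if the agent reaches the goal.
Push-1 asks whether a given level has a winning play.
\end{definition}

A block can move along an axis only if neither of its two neighbors on that axis holds a block.
So a $2\times2$ square of blocks never moves~\cite{ddo}, and we call its blocks \emph{walls}.
A block that has a wall beside it on each axis is stuck forever.

\paragraph{Pictures and wires}
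In the figures, \texttt{\#} is a wall, a dot is an empty square, a capital letter is a movable block, and a lower-case letter is an empty square called a \emph{port}.
Coordinates are (column, row).
Each port continues straight outward for a few squares and then bends, and we count this stretch as part of the gadget.
A block pushed into a bend is stuck, so no block leaves its gadget.
Everything else around a picture is wall, and every \texttt{\#} then lies in a $2\times 2$ square of walls.
Gadgets may be rotated and reflected.
They are joined by \emph{wires}, which are empty corridors of width one that may bend and branch.

\begin{definition}[Constraint graph]
A \emph{constraint graph} is a $3$-regular graph with red and blue edges in which each vertex is either an \emph{OR vertex}, with three blue edges, or an \emph{AND vertex}, with one blue and two red edges.
An orientation is \emph{legal} if each OR vertex has an incoming edge, and each AND vertex has its blue edge incoming or both of its red edges incoming.
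\end{definition}

\begin{theorem}[Hearn and Demaine~\cite{hd}]\label{thm:ncl}
Given a planar constraint graph, a legal orientation and an edge $e$, it is PSPACE-complete to decide whether $e$ can be reversed by a sequence of single-edge reversals through legal orientations.
\end{theorem}

\section{The conveyor}\label{s:conveyor}

\begin{definition}[Conveyor]
A \emph{conveyor} is a horizontal corridor, closed at both ends, in which every square has a wall directly above or below it.
A square with only one such wall is an \emph{opening}.
The openings come in \emph{pairs} of adjacent squares, numbered $1,\dots,m$ from left to right, with pair $1$ at the left end.

One block $\beta_j$ follows each pair $j$.
For $j<m$ it starts in its \emph{range}, which runs from the right square of pair $j$ to the left square of pair $j+1$, inclusive.
The block $\beta_m$ starts just right of pair $m$ and is followed by $m$ empty squares, the \emph{sink}.
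The \emph{limit} of $\beta_j$ is the right end of its range if $j<m$, and its starting square if $j=m$.
At any time, \emph{gap} $j$ consists of the squares strictly between $\beta_{j-1}$ and $\beta_j$, where $\beta_0$ is the wall at the left end.
\end{definition}

Blocks in a conveyor move only horizontally, so they keep their order, and two adjacent ones never move again.
A wire can cross the conveyor through a pair, as in Figure~\ref{fig:cross}.

\begin{figure}[H]
\centering
\begin{minipage}{0.4\textwidth}
\begin{verbatim}
# # # . # # # # # # . # # # #
. . . . . . B . . . . . . B .
# # . # # # # # # . # # # # #
\end{verbatim}
\end{minipage}
\caption{Two wires crossing a conveyor. Each crossing is a pair, and is followed by a block.}
\label{fig:cross}
\end{figure}

\begin{definition}[Flush and jam]
A play \emph{flushes} the conveyor at time $\tau$ if at that time every $\beta_j$ is strictly right of its limit.
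It is \emph{jammed} at time $t$ if some $\beta_j$ is at or left of its limit at time $t$ and never moves right afterwards.
\end{definition}

A play that flushes the conveyor at time $\tau$ is not jammed at any time $t\le\tau$.

\begin{lemma}\label{lem:gap}
If gap $j$ contains neither an opening nor the agent, then $\beta_j$ never moves right again.
\end{lemma}

\begin{proof}
The agent can enter a gap only through an opening in it, and a gap grows only by a push from inside.
So the agent is never again in gap $j$, which is where it must stand to push $\beta_j$ right.
\end{proof}

\begin{lemma}\label{lem:range}
Suppose that $\beta_1,\dots,\beta_{m-1}$ are in range and a push takes one of them out of range.
Then the play is jammed, unless this push moves $\beta_{m-1}$ right and $\beta_m$ has already moved.
\end{lemma}

\begin{proof}
If $\beta_j$ leaves its range to the left, it lands on the left square of pair $j$, and gap $j$ has no opening.
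If it leaves to the right, it lands on the right square of pair $j+1$, and gap $j+1$ has no opening.
In both cases the agent is on the other side of $\beta_j$, so Lemma~\ref{lem:gap} applies to that gap.
The block at the right end of the gap is at or left of its limit, unless it is $\beta_m$ and has already moved.
\end{proof}

\section{Push-1 is PSPACE-complete}\label{s:proof}

A position can be stored in polynomial space, so Push-1 is in NPSPACE, which equals PSPACE~\cite{savitch}.
For hardness we reduce from the problem of Theorem~\ref{thm:ncl}.
The first three gadgets below combine into a dicrumbler, a passage that can never be used backwards.
The last two represent edges and AND vertices.

\paragraph{Closer}
The closer is shown on the left of Figure~\ref{fig:small}.
Initially the agent can walk between $a$ and $b$.
Coming from $c$, it can reach $b$ by pushing $M$ to $(4,2)$, which we call \emph{shutting} the closer.
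The block $M$ cannot leave row $2$, so until the closer is shut the agent cannot pass between $c$ and the other two ports.
Afterwards $M$ is stuck, and $a$ is cut off from $b$ and $c$ forever.

\begin{figure}[H]
\centering
\begin{minipage}{0.22\textwidth}
\begin{verbatim}
    1 2 3 4 5
3   # # # a #
2   c M . . #
1   # # b # #
\end{verbatim}
\end{minipage}\hfill
\begin{minipage}{0.26\textwidth}
\begin{verbatim}
    1 2 3 4 5 6
5   # # # # # #
4   # . R . # #
3   b . Q . # #
2   # # . P . a
1   # # . . . #
0   # # # # # #
\end{verbatim}
\end{minipage}\hfill
\begin{minipage}{0.34\textwidth}
\begin{verbatim}
    0 1 2 3 4 5 6 7 8 9
5   # # # # # # # # # #
4   # # # # # . N . . b
3   # . . . . W C E # #
2   # # . # # . S . # #
1   # # . # # # . G . a
0   # # c # # # # # # #
\end{verbatim}
\end{minipage}
\caption{Closer (left), no-return (middle) and lock (right).}
\label{fig:small}
\end{figure}

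\paragraph{No-return}
To pass from $a$ to $b$, the agent walks along row $1$ to $(3,2)$, pushes $P$ right, walks to $(4,4)$, pushes $R$ left, and pushes $Q$ down.

\begin{lemma}\label{lem:noreturn}
Suppose that the agent leaves a no-return at $b$ without ever having entered there.
Then it cannot leave at $a$ until it has entered at $a$ again.
\end{lemma}

\begin{proof}
While $Q$ has not moved, $R$ can only be pushed from $(4,4)$ to $(2,4)$, where it is stuck, and the agent cannot reach $(2,3)$.
So $Q$ moves before the agent leaves at $b$, and its first move is not to the right.
Nor is it to the left, since $Q$ would then stay in row $3$ between the agent and $b$.
Hence $Q$ first moves vertically.
At that time $(3,2)$ holds no block, and $R$ has moved, so the agent has stood on $(4,4)$.

While $Q$ has not moved, the only way to $(4,3)$ and $(4,4)$ is through $(4,2)$.
So $P$ moves before $Q$, and its first move is not downward.
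If it were to the left, $P$ would stay on $(3,2)$ until $Q$ moved.
If it were upward, $P$ could only go on to $(4,4)$ and stick there, and the agent would not stand on that square.
So $P$ first moves right.
It is then in the corridor to $a$, with a wall above it, and it can be pushed back only from the side of $a$.
\end{proof}

\paragraph{Lock}
To open the lock, the agent enters at $a$, pushes $G$ and $S$ left, and leaves at $a$.
Later it enters at $b$, pushes $N$ left, pushes $C$ down, pushes $W$ to $(1,3)$, and leaves at $c$.

\begin{lemma}\label{lem:lock}
Until the agent has entered a lock at both $a$ and $b$, it can leave only by the port at which it entered.
\end{lemma}

\begin{proof}
If it has not entered at $b$, the only possible pushes are $G$ left, $S$ left and $E$ up, by one square each.
From $a$ it then gets no further than $(6,2)$ and $(7,3)$.
If it has not entered at $a$, the only possible pushes are $N$ left and $E$ down, by one square each, because $G$ stops $E$.
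From $b$ it then gets no further than $(6,4)$ and $(7,3)$.
In both cases $C$ does not move, so from $c$ the agent cannot push $W$.
\end{proof}

\paragraph{Dicrumbler}
The dicrumbler is the system in Figure~\ref{fig:dicrumbler}.

\begin{figure}[H]
\centering
\begin{minipage}{0.72\textwidth}
\begin{verbatim}
          +--------------------------+
          |c                         |
in ---a[closer]b--+--a[no-return 1]b-+--a[      ]
                  |                      [ lock ]c--- out
                  +--a[no-return 2]b----b[      ]
\end{verbatim}
\end{minipage}
\caption{Dicrumbler.}
\label{fig:dicrumbler}
\end{figure}

\begin{lemma}\label{lem:dicrumbler}
The agent can pass through an unused dicrumbler from \emph{in} to \emph{out}.
In no play does it pass from \emph{out} to \emph{in}.
\end{lemma}

\begin{proof}
To go forward, the agent passes no-return $1$, visits port $a$ of the lock, shuts the closer, passes no-return $2$, and opens the lock.

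To go backward it must cross the lock, so by Lemma~\ref{lem:lock} it must enter the lock at both $a$ and $b$.
Until then the lock is impassable, so the wire at $a$ is first reached through no-return $1$ and the wire at $b$ through no-return $2$.
If the agent passed no-return $2$ before entering the lock at $a$, it would be trapped there forever by Lemma~\ref{lem:noreturn}.
So it passes no-return $1$ first.
By Lemma~\ref{lem:noreturn} again, it can get from there to no-return $2$ only by shutting the closer.
Thus \emph{in} is cut off before the lock can be crossed.
\end{proof}

\paragraph{Slider}
The block $P$ of Figure~\ref{fig:slider} cannot leave row $2$, and the agent cannot get past it along that row.
We say that the slider \emph{serves} $u$ if $P$ is in column $5$ or further right, and \emph{serves} $v$ otherwise.
The \emph{standard} positions of $P$ are columns $3$ and $6$.
In a standard position the agent can walk between the two ports $h$, and from them to the port that is served.
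By entering at the port that is not served, it can push $P$ to the other standard position and leave through an $h$.

\begin{figure}[H]
\centering
\begin{minipage}{0.3\textwidth}
\begin{verbatim}
    1 2 3 4 5 6 7 8
3   # # # # h # # #
2   u . . . . P . v
1   # # # h # # # #
\end{verbatim}
\end{minipage}
\caption{Slider, serving $u$.}
\label{fig:slider}
\end{figure}

\paragraph{Fork}
Row $0$ of the fork in Figure~\ref{fig:fork} is part of the conveyor.
It contains four pairs, in columns $1$--$2$, $3$--$4$, $5$--$6$ and $7$--$8$.
So $X,Y,Z$ are three of the blocks $\beta_j$, and their ranges are columns $2$--$3$, $4$--$5$ and $6$--$7$.
The block $V$ cannot leave column $5$ except by entering the conveyor.
The fork \emph{serves} $p$ if $X$ is in column $3$, serves $q$ if $V$ is on $(5,1)$, and serves $r$ if $Z$ is in column $6$.
In the two states shown, the agent can walk from an $h$ to each port that is served.

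\begin{figure}[H]
\centering
\begin{minipage}{0.38\textwidth}
\begin{verbatim}
     0 1 2 3 4 5 6 7 8 9
 3   # # h # # q # # r #
 2   # # . . . . # # . #
 1   # # . . . V # # . #
 0   . . . X . Y . Z . .
-1   # . # # # # . . # #
-2   # p # # # # h # # #
\end{verbatim}
\end{minipage}\qquad
\begin{minipage}{0.38\textwidth}
\begin{verbatim}
     0 1 2 3 4 5 6 7 8 9
 3   # # h # # q # # r #
 2   # # . . . V # # . #
 1   # # . . . . # # . #
 0   . . X . Y . Z . . .
-1   # . # # # # . . # #
-2   # p # # # # h # # #
\end{verbatim}
\end{minipage}
\caption{Fork in its \emph{red} state, serving $p$ and $q$ (left), and in its \emph{blue} state, serving $r$ (right).}
\label{fig:fork}
\end{figure}

An agent that can reach all five ports from outside can switch between these states.
From red to blue, it pushes $X$ left from $(4,0)$, then $Y$ left from $(6,0)$, then $V$ up, and finally $Z$ left after entering at $r$.
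From blue to red, it pushes $Z$ right from $(5,0)$, then $Y$ right from $(3,0)$, then $X$ right after entering at $p$, and finally $V$ down after entering at $q$.
After each push it can leave through an $h$.

\begin{lemma}\label{lem:fork}
Suppose that $X,Y,Z$ are in range.
If $V$ is pushed into the conveyor, or if the fork serves $r$ together with $p$ or $q$, then the play is jammed.
\end{lemma}

\begin{proof}
If $V$ is pushed to $(5,0)$, then $Y$ is on $(4,0)$, so the two are adjacent and never move again.
If the fork serves $r$ and $p$, then $Y$ is adjacent to $X$ or to $Z$, with the same result.

Suppose that it serves $r$ and $q$ and that $Y$ is not adjacent to $Z$.
Then $Y$, $Z$ and $V$ surround the square $(5,0)$.
The agent is not on that square, since the square it came from would be empty.
So each of the three blocks can only be pushed onto $(5,0)$, and any such push makes $Z$ adjacent to another block in the conveyor.
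Hence $Z$ never moves right.
\end{proof}

\paragraph{The level}
Let $\Gamma$ be a planar constraint graph with a legal orientation, and let the edge $e$ point from $v$ to $u$.
We may assume that $\Gamma$ is connected and is embedded with $e$ on the outer face.
The level is built in four steps.

\begin{enumerate}
\item \emph{Regions.}
Replace each edge by a slider, in standard position, that serves the head of the edge.
At each OR vertex, join the three sliders by a branching wire.
At each AND vertex, place a fork, and wire $r$ to the blue slider and $p,q$ to the red sliders.
The fork starts in the blue state if the blue edge points away, and in the red state otherwise.
Call all these wires \emph{regions}, so that an OR vertex has one region and an AND vertex has three.
Finally, disconnect the slider of $e$ from its region at $v$, and attach that end of the slider to a new region $T$.

A region is \emph{served} if a slider or fork serves a port attached to it.
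Since the orientation is legal, every region except $T$ is served initially.

\item \emph{Door and hall.}
In the outer face, attach to $T$ the \emph{door} of Figure~\ref{fig:ends}, which consists of a closer, a dicrumbler and a wire $U$.
In each face of $\Gamma$, join all ports $h$ by a branching wire, and join the two free ends of the door to the wire of the outer face.
These wires form the \emph{hall}, where the agent starts.
When the sliders are in standard position the agent can reach the whole hall, because it can cross every edge of $\Gamma$.

\item \emph{Conveyor.}
Draw a simple curve that starts beside the hall, runs from left to right through row $0$ of every fork, and avoids all other gadgets.
It must cross every region at least once and end by crossing $U$, which it meets nowhere else.
Any other crossings with wires are allowed.
For such a curve with polynomially many crossings, draw the system on a grid with the forks horizontal, the gadgets at different heights, a hall wire at the top and $U$ at the bottom, and sweep it in a zigzag.

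Turn the curve into a conveyor, with a pair at each crossing as in Figure~\ref{fig:cross}.
Between consecutive pairs that are not in the same fork, leave five squares and put the block on the middle one.

\item \emph{Ejector.}
Let $k$ be the number of squares from the first opening to the last block, inclusive.
Extend the conveyor to the left by $k$ more crossings and blocks, and number all pairs $1,\dots,m$.
For $j\le k$, a dicrumbler leads from the hall to the right square of pair $j$.
The left square of pair $1$ is wired to port $a$ of a \emph{final lock}, and the left squares of pairs $2,\dots,k$ open onto dead ends.
One more dicrumbler leads from the hall to port $b$ of the final lock.
The goal lies beyond its port $c$.
\end{enumerate}

\begin{figure}[H]
\centering
\begin{minipage}{0.88\textwidth}
\begin{verbatim}
          +-------+-------+-- ... --+--- hall
          |       |       |         |
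         [D]     [D]     [D]       [D]
          |b      |       |         |
goal---c[lock]   (1)--B--(2)- ... -(k)--B--(k+1)- ... -(m)-B--sink
          |a      |
          +-------+
                          hall
                           |
          T ---a[closer]b--+--[D]--+
                   |c              |
                   +------ U ------+
\end{verbatim}
\end{minipage}
\caption{The ejector (top) and the door (bottom). Here \texttt{(j)} is pair $j$, and \texttt{[D]} is a dicrumbler directed away from the hall. Pair $m$ is the crossing with $U$.}
\label{fig:ends}
\end{figure}

Regard the conveyor and its forks as one long rectangular gadget.
We then have a plane system of polynomially many gadgets and wires, which can be laid out in polynomial time.
For instance, take a straight-line grid drawing~\cite{fpp} of a subdivision of it, scale the drawing by a polynomial factor, and insert the gadgets.
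Keep at least two layers of blocks between corridors and around the border, and fill all unused squares with blocks.

\paragraph{If $e$ can be reversed, the agent can win}
Take a shortest legal sequence that reverses $e$, so that only its last step reverses $e$.
The agent follows this sequence.
Between steps, the sliders are in standard position, the forks are red or blue, and all regions except $T$ are served.
The agent can then walk from the hall to every region, reaching $T$ through the closer.

Suppose that the next step reverses an edge $f$ whose current head is $x$.
The region of $f$ at $x$ must remain served.
If $x$ is an OR vertex, another incoming edge serves it.
If $x$ is an AND vertex whose fork does not already serve it, then all three edges point into $x$:
\begin{itemize}
\item If $f$ is blue, both red edges point in because the step is legal.
\item If $f$ is red, the blue edge points in because the step is legal.
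The fork is blue, so the regions at $p$ and $q$ are served by their sliders.
\end{itemize}
In either case the agent can reach all ports of the fork, and it switches the fork.
It then enters the region at the other end of $f$ and moves the slider.

After the last step every region is served, including $T$.
The agent passes the dicrumbler of the door, pushes $\beta_m$ to the far end of the sink, and returns to the hall by shutting the closer.
It can now walk to each of the gaps $k+1,\dots,m-1$, since each has an unobstructed opening toward the hall or a served region.
For the gaps of a fork, this can be read off Figure~\ref{fig:fork}.
For $j=m-1,\dots,k+1$ in turn, it walks to gap $j$, pushes $\beta_j$ as far as possible into the sink, and walks back.
This only frees squares outside the sink, so the remaining gaps stay reachable.
It does the same for $j=k,\dots,1$, entering gap $j$ through its dicrumbler and returning to the hall through the emptied conveyor.
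While in gap $1$, it also visits port $a$ of the final lock.
Lastly it passes the remaining dicrumbler and opens the final lock.

\paragraph{If the agent can win, $e$ can be reversed}
Fix a winning play.

\begin{lemma}\label{lem:flush}
The play flushes the conveyor at some time $\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lock}, the agent enters the final lock at both $a$ and $b$, and it cannot cross the lock before it has done so.
It enters at $a$ first, since otherwise Lemma~\ref{lem:dicrumbler} would trap it at $b$ forever.
So it travels from $a$ to the hall without crossing the lock.

This trip enters the conveyor at its leftmost square, to the left of every $\beta_j$.
The openings of pairs $1,\dots,k$ lead only to dead ends, to the lock, and to exits of dicrumblers.
If the agent takes one of these openings, it must come back through the same one.
Hence it reaches the left square of pair $k+1$, at some time $\tau$, with every $\beta_j$ still to its right.

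At that time $\beta_1,\dots,\beta_{k-1}$ are past their limits.
The block $\beta_k$ is at least $k$ squares to the right of the agent, so by the choice of $k$ it is past the starting square of $\beta_m$.
Therefore $\beta_k,\dots,\beta_m$ are past their limits too.
\end{proof}

So the play is not jammed at any time up to $\tau$.

\begin{lemma}\label{lem:door}
The agent shuts the closer of the door at some time $t^*<\tau$.
Up to time $t^*$, the blocks $\beta_1,\dots,\beta_{m-1}$ stay in range and no block $V$ enters the conveyor.
\end{lemma}

\begin{proof}
Consider the first push that takes one of these blocks out of range or puts a block $V$ into the conveyor.
It happens by time $\tau$, so it causes no jam.
By Lemmas~\ref{lem:range} and~\ref{lem:fork}, it moves $\beta_{m-1}$ right, and $\beta_m$ has already moved.
Thus the agent has been in gap $m$ and is now in gap $m-1$.
Before this push, gap $m$ opens only onto $U$.
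By Lemma~\ref{lem:dicrumbler}, the agent can get out of $U$ and gap $m$ only by shutting the closer.
\end{proof}

\begin{lemma}\label{lem:served}
Every region other than $T$ is served at all times up to $t^*$, and $T$ is served at time $t^*$.
\end{lemma}

\begin{proof}
Suppose not.
Either some region $R\ne T$ first fails to be served at a time $t\le t^*$, or $T$ is not served at time $t^*$, in which case put $R=T$ and $t=t^*$.
Call a gap an \emph{$R$-gap} if $R$ crosses the conveyor there, or if it is the first or last gap of a fork whose port $p$ or $r$, respectively, is attached to $R$.
There is at least one $R$-gap, and gap $m$ is not one.
At time $t$ the blocks are in range and $R$ is not served.
So an $R$-gap has at most two openings, which are adjacent and lead only to $R$.

The \emph{territory} of $R$ consists of $R$, the $R$-gaps, and the corridors attached to $R$ up to their first block.
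Each such block is the block $P$ of a slider, the block $V$ of a fork, or the block of the shut closer.
At time $t$ the agent is outside the territory: it has just made the push that ended the service or shut the closer, and it stands on the square that the pushed block left.

While the agent stays outside, the blocks bounding the territory can only be pushed inward, and it cannot get past a block $P$, a block $V$ or the shut closer.
So it can get in only by pushing a block of the conveyor past an opening of an $R$-gap.
That gap is then left with no opening, and by Lemma~\ref{lem:gap} the agent never stands in it.
Whether or not this happens, there is an $R$-gap in which the agent never stands from time $t$ on.
The block at its right end never again moves right, so the play is jammed at time $t<\tau$, a contradiction.
\end{proof}

At each time up to $t^*$, orient each edge of $\Gamma$ toward the end that its slider serves, counting $T$ as the end $v$ of $e$.
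A move changes the direction of at most one edge.
All of these orientations are legal.
At an OR vertex the region is served, by Lemma~\ref{lem:served}, so some edge points in.
At an AND vertex whose blue edge points away, the fork must serve $r$.
By Lemma~\ref{lem:fork} it then serves neither $p$ nor $q$, so the sliders serve those two regions, and both red edges point in.
At time $t^*$ the region $T$ is served, so $e$ has been reversed.

The level therefore has a winning play exactly when $e$ can be reversed, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:ncl}. \hfill$\square$

\section{Discussion}

The conveyor replaces the individual checks of earlier proofs by one capacity argument.
Because a wire crosses it through two offset openings, the test needs no closing crossover.
The closer, the no-return and the lock appear only at its two ends.
The gadgets have been verified by hand, as above, and not with the software of~\cite{dl}.

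The argument relies on two adjacent blocks in a corridor being immovable.
This fails in Push-$*$, whose exact complexity, as far as we know, is still open.

\end{document}
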